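\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\CC{\mathbb C}
\def\FF{\mathbb F}
\def\G{\Gamma}
\def\wh{\widehat}
\def\ol{\overline}
\def\E{\mathcal E}
\def\PP{\mathcal P}
\def\bn{\mathbf n}
\def\Hom{{\rm{Hom}}}
\def\SL{{\rm{SL}}}
\def\St{{\rm{St}}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title[Profinite isomorphism in dimension two]{The profinite isomorphism problem inside a single group of dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}


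\begin{abstract}
We construct a residually finite group $\G$, with a finite 2-dimensional classifying space, that has the following property. Given a finite aspherical presentation of a group $P$ and an embedding $u:P\hookrightarrow\G$, one cannot decide whether the profinite completions $\wh P$ and $\wh\G$ are isomorphic, whether $\hat u$ is an isomorphism, or whether $\hat u$ is onto. The construction yields Grothendieck pairs in which both groups have finite 2-dimensional classifying spaces.
\end{abstract}

\maketitle

\section{Introduction}

The finite quotients of a group $\G$ are recorded by its profinite completion $\wh\G$, in which $\G$ embeds when it is residually finite. An inclusion $u:P\hookrightarrow\G$ of non-isomorphic, finitely presented, residually finite groups is called a \emph{Grothendieck pair} if $\hat u:\wh P\to\wh\G$ is an isomorphism. Bridson and Grunewald \cite{BG} showed that such pairs exist, and Bridson and Wilton \cite[Theorem A]{BWiso} showed that one cannot decide, for an inclusion of finitely presented, residually finite groups, whether $\hat u$ is an isomorphism. In their proof the ambient group changes from one instance to the next, and the subgroups are fibre products, for which one obtains finite presentations but not finite classifying spaces. This leaves a question: {\em does the problem become solvable if $\G$ is fixed, or if both groups are given as the fundamental groups of finite aspherical complexes?}

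The answer is no, even when both restrictions are imposed and the complexes have dimension two. A presentation is \emph{aspherical} if its standard 2-complex is, and $\chi$ denotes Euler characteristic.

\begin{thmA}\label{t:main}
Let $\E\subseteq\N=\{1,2,\dots\}$ be recursively enumerable. There exist a residually finite group $\G$ with a finite aspherical presentation, and a recursive sequence of finite aspherical presentations of groups $P_n$ with explicit monomorphisms $u_n:P_n\hookrightarrow\G$, for which the following conditions on $n$ are equivalent:
\begin{enumerate}
\item $\wh P_n\cong\wh\G$;
\item $\hat u_n$ is an isomorphism;
\item $\hat u_n$ is surjective;
\item $n\notin\E$.
\end{enumerate}
Moreover, $\chi(\G)<\chi(P_1)<\chi(P_2)<\cdots$, so no two of these groups are isomorphic.
\end{thmA}

When $\E$ is not recursive, this gives all the conclusions of \cite[Theorem A]{BWiso}, now with a constant ambient group and aspherical presentations. The dimension cannot be lowered: for free groups, (1) says that the ranks agree, and (3) says that $u_n$ is onto, which can be checked.

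The group $\G$ has the form $G\ast_D(D\times D)$, where $G$ is free-by-free and $D$ is a free group, embedded diagonally in $D\times D$. We obtain $P_n$ by replacing $D\times D$ with a subgroup of finite index. Whether the profinite completion notices this change depends on an analogue of the congruence subgroup problem for $D<G$. Call a homomorphism $\pi$ from $D$ to a finite group \emph{visible in $G$} if $U\cap D\subseteq\ker\pi$ for some subgroup $U<G$ of finite index. Recall that a subgroup is \emph{separable} if it is closed in the profinite topology.

\begin{thmA}\label{t:tech}
Let $\E\subseteq\N$ be recursively enumerable. There exist a semidirect product $G$ of two finitely generated free groups, a finitely generated free subgroup $D<G$, and a recursive sequence of epimorphisms $\pi_n:D\to S_n$ such that:
\begin{enumerate}
\item $D$ is separable in $G$;
\item the $S_n$ are non-abelian finite simple groups of strictly increasing order, with $H_2(S_n,\Z)=0$; and
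\item $\pi_n$ is visible in $G$ if and only if $n\in\E$.
\end{enumerate}
\end{thmA}

Apart from \cite{BWiso}, the closest earlier results are two theorems of Bridson. In \cite{mb:H2} he proved undecidability for subgroups that are specified by generators alone. In \cite{mb:genus} he constructed a group that forms Grothendieck pairs with infinitely many non-isomorphic subgroups. The case $\E=\emptyset$ of Theorem \ref{t:main} shows that this can happen among groups with finite 2-dimensional classifying spaces; we know of no earlier Grothendieck pair in which both groups have finite classifying spaces, of any dimension. Our proof uses neither the 1-2-3 Theorem nor the undecidability of profinite triviality \cite{BWtriv}, on which \cite{BWiso} rests. It does adapt the central-extension argument of Platonov and Tavgen \cite{PT} and the construction of Rips \cite{rips}.

Theorem \ref{t:main} concerns isomorphisms of completions that are induced by maps of discrete groups. Without that requirement, examples with finite classifying spaces were known. Piwek \cite{piwek} used Gasch\"utz's lemma to produce non-isomorphic free-by-free groups with the same completion, and Kammeyer, Kionke, Raimbault and Sauer \cite{KKRS} used arithmetic groups to show that the completion does not determine the Euler characteristic. Theorem \ref{t:main} shows that the Euler characteristic can take infinitely many values on 2-dimensional groups with a given completion.

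\section{Reducing Theorem \ref{t:main} to Theorem \ref{t:tech}}\label{s:reduce}

We start with two facts that will be used throughout. The first rests on Marshall Hall's theorem \cite{hall}, which implies that finitely generated subgroups of finitely generated virtually free groups are separable.

\begin{lemma}\label{l:hall}
Let $D<G$ and let $\phi$ be a homomorphism from $G$ to a finitely generated virtually free group, with $\phi(D)$ finitely generated. Any homomorphism $\pi$ from $D$ to a finite group that factors through $\phi|_D$ is visible in $G$.
\end{lemma}

\begin{proof}
The subgroup $\phi(\ker\pi)$ has finite index in $\phi(D)$, so it is finitely generated, hence separable. Some subgroup of finite index in the target therefore contains it and misses its other cosets in $\phi(D)$. Take $U$ to be the preimage of this subgroup.
\end{proof}

\begin{lemma}\label{l:either}
Let $\pi:D\to S$ be an epimorphism to a non-abelian simple group. If $K_1$ and $K_2$ are normal in $D$ and $K_1\cap K_2\subseteq\ker\pi$, then $\ker\pi$ contains $K_1$ or $K_2$.
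\end{lemma}

\begin{proof}
The normal subgroups $\pi(K_1)$ and $\pi(K_2)$ commute, so they are not both $S$.
\end{proof}

\subsection{Amalgamating along the diagonal}\label{ss:amalgam}

For the rest of this section we fix the following data:
\begin{itemize}
\item a finitely presented, residually finite group $G$;
\item a separable subgroup $D<G$ that is free of finite rank $d$;
\item an epimorphism $\pi:D\to S$, with kernel $M$, where $S$ is a non-abelian finite simple group and $H_2(S,\Z)=0$.
\end{itemize}
Note that $d\ge2$. The fibre product
\[
C=\{(x,y)\in D\times D\mid \pi(x)=\pi(y)\}
\]
has index $|S|$ in $D\times D$ and contains the diagonal $\Delta$. Identifying $D<G$ with $\Delta$, we define
\[
P=G\ast_D C,\qquad \G=G\ast_D(D\times D).
\]
The natural map $u:P\to\G$ sends reduced words to reduced words, so it is injective.

\begin{lemma}\label{l:rf}
The group $\G$ is residually finite.
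\end{lemma}

\begin{proof}
We follow the standard argument of Baumslag \cite{baumslag}. For a normal subgroup $U<G$ of finite index, let $D_U=D/(D\cap U)$. Then $\G$ maps onto the virtually free group
\[
\G_U=(G/U)\ast_{D_U}(D_U\times D_U).
\]
A non-trivial element of $D$ survives in some $G/U$. Any other non-trivial element of $\G$ is an alternating product of syllables $g\in G\smallsetminus D$ and $(x,y)$ with $x\ne y$. Since $D$ is separable and $G$ is residually finite, we can choose $U$ so that $g\notin DU$ and $xy^{-1}\notin U$ for all of these syllables. The image in $\G_U$ is then reduced, hence non-trivial, and $\G_U$ is residually finite.
\end{proof}

\begin{lemma}\label{l:aspherical}
Suppose that $G$ has a finite aspherical presentation. Then so do $\G$ and $P$, and
\[
\chi(P)=\chi(\G)+(|S|-1)(d-1)^2.
\]
For fixed $G$ and $D$, such a presentation of $P$, and the images of its generators under $u$, can be computed from $\pi$.
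\end{lemma}

\begin{proof}
A product of two roses is a classifying space for $D\times D$, with Euler characteristic $(d-1)^2$. From $\pi$ one constructs the $|S|$-sheeted cover corresponding to $C$. Collapsing a maximal tree gives an aspherical presentation of $C$ whose generators are known elements of $D\times D$, and lifting paths expresses a basis of $\Delta$ in these generators.

Take the union of the presentations of $G$ and $C$, and add $d$ relations equating the two copies of this basis. The resulting 2-complex is homotopy equivalent to a graph of aspherical spaces whose edge space is a rose, attached by $\pi_1$-injective maps. It is therefore aspherical \cite[Proposition 3.6]{SW}, and $\chi(P)=\chi(G)+|S|(d-1)^2-\chi(D)$. The same argument applies to $\G$, with $1$ in place of $|S|$.
\end{proof}

\subsection{A criterion for profinite equivalence}

The next lemma is a relative version of the argument of Platonov and Tavgen \cite{PT}; cf.\ \cite[Theorem 5.1]{BG}. They work with an infinite group that has no finite quotients. Here that role is played by a finite group that $G$ cannot see.

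\begin{lemma}\label{l:extend}
Let $\rho:G\to B$ be a homomorphism such that $K=D\cap\ker\rho$ is not contained in $M$. Then every extension of $\rho$ to $P$ extends uniquely to $\G$.
\end{lemma}

\begin{proof}
We have $C=(M\times1)\rtimes\Delta$ and $D\times D=(D\times1)\rtimes\Delta$. Killing the diagonal copy of $K$ turns these groups into
\[
(M/[M,K])\rtimes(D/K)\quad\text{and}\quad(D/[D,K])\rtimes(D/K).
\]
Every extension of $\rho$ kills that copy of $K$, so it suffices to prove that $M/[M,K]\to D/[D,K]$ is an isomorphism.

Since $S$ is simple, $D=MK$. Let primes denote images in $D'=D/[M,K]$. As $M'$ commutes with $K'$, the extension
\[
1\to K'\cap M'\to K'\to S\to1
\]
is central. It splits because $H_1(S,\Z)=H_2(S,\Z)=0$, so $K'=(K'\cap M')\times\Sigma$ with $\Sigma\cong S$. It follows that $D'=M'\times\Sigma$ and $[D',K']=[\Sigma,\Sigma]=\Sigma$. Thus $M'$ maps isomorphically to $D'/\Sigma=D/[D,K]$.
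\end{proof}

\begin{proposition}\label{p:criterion}
If $\pi$ is not visible in $G$, then $\hat u$ is an isomorphism. If $\pi$ is visible in $G$, then $\hat u$ is not surjective.
\end{proposition}

\begin{proof}
In the first case, Lemma \ref{l:extend} applies to every homomorphism from $G$ to a finite group. Hence $\Hom(\G,B)\to\Hom(P,B)$ is a bijection for every finite group $B$, which means that $\hat u$ is an isomorphism.

In the second case, choose a normal subgroup $U<G$ of finite index with $U\cap D\subseteq M$. The image $C_U$ of $C$ in $D_U\times D_U$ is proper. By the normal form theorem, the image of $P$ in $\G_U$ meets $D_U\times D_U$ in $C_U$. It is thus a proper, finitely generated subgroup of a virtually free group, so it lies in a proper subgroup of finite index.
\end{proof}

\begin{example}
Let $G$ be the principal congruence subgroup of level $3$ in $\SL_3(\Z)$, which has a finite classifying space \cite{BS}. The subgroup $D=G\cap\SL_2(\Z)$ is free of rank $3$ and separable, and it maps onto $S=\SL_2(\FF_8)$. By the congruence subgroup property \cite{BMS}, the only non-abelian simple quotients of $D$ visible in $G$ are of the form ${\rm{PSL}}_2(\FF_p)$ with $p$ prime. So this choice already gives a proper inclusion of residually finite groups with finite classifying spaces that induces an isomorphism of completions.
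\end{example}

\subsection{Distinguishing the completions}

When $\pi$ is visible, we must also exclude isomorphisms $\wh P\cong\wh\G$ that are unrelated to $u$. As in \cite{BWiso} we count homomorphisms, but our targets are wreath products, so we begin by counting cocycles.

Let $X$ be $C$ or $D\times D$. For a complex representation $Y$ of $D\times D$, we write $Z^1_\Delta(X,Y)$ for the space of 1-cocycles $X\to Y$ that vanish on $\Delta$.

\begin{lemma}\label{l:cocycles}
Let $Y$ be an irreducible complex representation of $D\times D$ with finite image. Then
\[
\dim Z^1_\Delta(C,Y)\ \ge\ \dim Z^1_\Delta(D\times D,Y).
\]
The inequality is strict if $Y$ is pulled back from a non-trivial irreducible representation of $S$ by $(x,y)\mapsto\pi(x)$ or by $(x,y)\mapsto\pi(y)$.
\end{lemma}

\begin{proof}
The inequality is clear if restriction to $C$ is injective, so suppose that a non-zero cocycle on $D\times D$ vanishes on $C$. Restriction to a subgroup of finite index is injective on $H^1(\,\cdot\,,Y)$, so this cocycle is the coboundary of a vector $v$ that is fixed by $C$ but not by $D\times D$. Either direct factor, together with $C$, generates $D\times D$, so neither factor acts trivially. Therefore $Y=Y_1\otimes Y_2$ with $Y_1$ and $Y_2$ non-trivial and irreducible, and the K\"unneth formula gives $H^1(D\times D,Y)=0$. Thus $Z^1_\Delta(D\times D,Y)$ consists of the coboundaries of $\Delta$-fixed vectors, and has dimension at most $1$ by Schur's lemma. On the other hand, if $\lambda:D\to\CC$ is a non-zero homomorphism, then $(x,y)\mapsto\lambda(xy^{-1})v$ is a non-zero element of $Z^1_\Delta(C,Y)$. This proves the inequality.

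For the second assertion we may assume that $(x,y)$ acts as $\pi(x)$. Write $X=(1\times N)\rtimes\Delta$, where $N$ is $M$ or $D$. Since $1\times N$ acts trivially, $Z^1_\Delta(X,Y)$ is the space of $D$-equivariant homomorphisms $N\to Y$. For $N=D$, such a map takes values in the fixed vectors, so it is zero. For $N=M$, the chain complex of the Cayley graph of $S$ gives an exact sequence
\[
0\to H_1(M,\CC)\to\CC[S]^d\to\CC[S]\to\CC\to0.
\]
Hence $H_1(M,\CC)\cong\CC\oplus\CC[S]^{d-1}$, which maps onto $Y$ because $d\ge2$.
\end{proof}

Let $\sigma$ be a homomorphism from $P$ or $\G$ to a finite group $A$. We call $\sigma$ \emph{sharp} if $D\cap\ker\sigma\subseteq M$, where $D=\Delta$ is the amalgamated subgroup. We write $z(\sigma)$ for the dimension of the space of 1-cocycles on the domain of $\sigma$ with values in $\CC[A]$, the action being via $\sigma$.

\begin{lemma}\label{l:sharp}
If $\sigma:\G\to A$ is sharp, then $z(\sigma|_P)>z(\sigma)$.
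\end{lemma}

\begin{proof}
Let $W=\CC[A]$. For $X=C$ and $X=D\times D$ there is an exact sequence
\[
0\to Z^1_\Delta(X,W)\to Z^1(G\ast_DX,W)\to Z^1(G,W).
\]
A cocycle on $G$ that extends to $\G$ also extends to $P$, so it suffices to show that $\dim Z^1_\Delta(C,W)>\dim Z^1_\Delta(D\times D,W)$. As a representation of $D\times D$, the module $W$ is a direct sum of irreducibles, and every irreducible representation of $\sigma(D\times D)$ occurs. By Lemma \ref{l:cocycles}, we need only check that one of the maps $(x,y)\mapsto\pi(x)$ and $(x,y)\mapsto\pi(y)$ factors through $\sigma(D\times D)$.

Let $K_1=\{x\mid\sigma(x,1)=1\}$ and $K_2=\{y\mid\sigma(1,y)=1\}$. Sharpness gives $K_1\cap K_2\subseteq M$, so by Lemma \ref{l:either} we may assume that $K_1\subseteq M$. If $\sigma(x,y)=1$, then $[x,x']\in K_1$ for all $x'\in D$. So $\pi(x)$ is central in $S$, and hence trivial.
\end{proof}

\begin{proposition}\label{p:distinct}
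If $\pi$ is visible in $G$, then $\wh P\not\cong\wh\G$.
\end{proposition}

\begin{proof}
Choose a normal subgroup $U<G$ of finite index with $U\cap D\subseteq M$, and put $A=G/U$. There is a retraction $\G\to G$ given on $D\times D$ by $(x,y)\mapsto y$, so at least one homomorphism $\G\to A$ is sharp.

For a prime $q$, let $B_q=\FF_q[A]\rtimes A$. The lifts to $B_q$ of a homomorphism $\sigma$ to $A$ correspond to 1-cocycles with values in $\FF_q[A]$. These are the solutions of a finite system of linear equations with integer coefficients independent of $q$. So for large $q$, each of the finitely many $\sigma$ has exactly $q^{z(\sigma)}$ lifts.

If $\sigma$ is not sharp, then $\pi$ maps $K=D\cap\ker\sigma$ onto $S$. Every lift of $\sigma$ kills $[K,K]$, which also maps onto $S$. By Lemma \ref{l:extend}, the lifts of non-sharp maps therefore contribute equally to $|\Hom(P,B_q)|$ and $|\Hom(\G,B_q)|$. For large $q$ we get
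\[
|\Hom(P,B_q)|-|\Hom(\G,B_q)|=\sum_{\substack{\tau:P\to A\\ \text{sharp}}}q^{z(\tau)}-\sum_{\substack{\sigma:\G\to A\\ \text{sharp}}}q^{z(\sigma)}.
\]
By Lemma \ref{l:sharp}, the first sum has greater degree in $q$ than the second. Hence $P$ has more homomorphisms than $\G$ to the finite group $B_q$ when $q$ is large.
\end{proof}

\subsection{Completing the reduction}

Take $G$, $D$ and $\pi_n$ from Theorem \ref{t:tech}. A semidirect product of finitely generated free groups is residually finite, by Mal'cev's theorem on split extensions, and its usual presentation is aspherical, since its 2-complex is a graph of roses. So the construction of Subsection \ref{ss:amalgam} applies to each $\pi_n$. It gives monomorphisms $u_n:P_n\hookrightarrow\G$, where $\G$ does not depend on $n$. Lemmas \ref{l:rf} and \ref{l:aspherical} provide residual finiteness, the recursive sequence of aspherical presentations, and the inequalities between Euler characteristics. If $n\notin\E$, then $\hat u_n$ is an isomorphism by Proposition \ref{p:criterion}. If $n\in\E$, then $\hat u_n$ is not surjective and $\wh P_n\not\cong\wh\G$, by Propositions \ref{p:criterion} and \ref{p:distinct}.
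\qed

\section{Orders of elements in finite quotients}

The undecidability in Theorem \ref{t:tech} comes from the following proposition.

\begin{proposition}\label{p:primes}
Let $\PP$ be a recursively enumerable set of primes. There exist a finitely presented group $Q$ and an element $a\in Q$ such that a prime $p$ belongs to $\PP$ if and only if it divides the order of the image of $a$ in some finite quotient of $Q$.
\end{proposition}

The use of register machines to control finite quotients goes back to Gurevich \cite{gurevich} and Slobodskoi \cite{slobo}. We shall encode a machine in a ring, in such a way that it reads the characteristic as its input. Rings are associative, with $1$.

\begin{lemma}\label{l:ring}
There exist a finitely presented ring $R$ and $e\in R$ such that a prime $p$ belongs to $\PP$ if and only if there is a finite left $R$-module $W$ for which $eW$ contains an element of order $p$.
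\end{lemma}

\begin{proof}
A register machine has states $1,\dots,m$ and configurations $(i;\bn)$, where $i$ is a state and $\bn=(n_1,\dots,n_k)$ is a vector of non-negative integers. Each state $i$, other than the halting state, carries one instruction, of one of two kinds:
\begin{itemize}
\item[(a)] increase $n_r$ by $1$ and go to state $j$;
\item[(b)] if $n_r=0$ go to state $j$; otherwise decrease $n_r$ by $1$ and go to state $j'$.
\end{itemize}
There is a machine that, started at $(1;p,0,\dots,0)$, halts if and only if $p\in\PP$; see \cite{minsky}. By adding a register that counts steps, we arrange that some register is unbounded in any run that does not halt. We introduce a further state $0$, and define the \emph{extended run} on $p$ to be
\[
(0;0,0,\dots,0),\ (0;1,0,\dots,0),\ \dots,\ (0;p-1,0,\dots,0),
\]
followed by the run that starts at $(1;p,0,\dots,0)$.

The ring $R$ has generators $e,X,Y$, together with $A_r^{\pm1},Z_r$ for $1\le r\le k$ and $T_i$ for $0\le i\le m$. The first relations say that the $A_r$ are commuting units and that
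\begin{gather*}
Z_rA_s=A_sZ_r\ \ (r\ne s),\qquad XA_1=A_1(X+1),\qquad Z_rA_rT_i=0,\\
Z_re=e,\qquad Xe=0,\qquad T_0e=e.
\end{gather*}
Write $[i,f,j]$ for the relation $T_jfT_i=fT_i$; in any module, it implies that $f$ sends $T_i$-fixed elements to $T_j$-fixed elements. The remaining relations are:
\begin{itemize}
\item $[0,\,XA_1,\,0]$ and $[0,\,(1-YX)A_1,\,1]$;
\item $[i,\,A_r,\,j]$ for each instruction of kind (a);
\item $[i,\,Z_r,\,j]$ and $[i,\,A_r^{-1}(1-Z_r),\,j']$ for each instruction of kind (b).
\end{itemize}

Suppose that $p\in\PP$. The extended run is finite, so we can choose a multiple $N$ of $p$ with $n_r+1<N$ for all register values $n_r$ that occur in it. Let $W$ be the $\FF_p$-vector space with basis $\{v_\bn\mid\bn\in(\Z/N)^k\}$. Let $A_r$ permute the basis by adding $1$ to $n_r$. Let $X$ multiply $v_\bn$ by $n_1\in\FF_p$, and let $Y$ multiply it by $n_1^{-1}$, or by $0$ if $p$ divides $n_1$. The other generators act as coordinate projections: $e$ onto the span of $v_{\mathbf 0}$, $Z_r$ onto the span of the $v_\bn$ with $n_r=0$, and $T_i$ onto the span of the $v_\bn$ for which $(i;\bn)$ occurs in the extended run. The relations $Z_rA_rT_i=0$ hold by the choice of $N$. Each relation $[i,f,j]$ holds because, for $(i;\bn)$ in the extended run, $fv_\bn$ is either zero or a multiple of $v_{\bn'}$, where $(j;\bn')$ is the next configuration. The other relations are immediate. So $W$ is a module of the required kind.

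Conversely, let $W$ be a finite module and let $v\in eW$ have order $p$. Then $Z_rv=T_0v=v$ and $Xv=0$, whence $XA_1^lv=lA_1^lv$ for all $l\ge0$. Put $v_\bn=A_1^{n_1}\cdots A_k^{n_k}v$. We claim that $T_iv_\bn=v_\bn$ for every configuration $(i;\bn)$ of the extended run on $p$.

This holds for the first configuration. Suppose that it holds up to and including $(i;\bn)$. For each configuration $(i';\bn')$ reached so far we have $Z_rA_rv_{\bn'}=0$, and cancelling the units $A_s$ with $s\ne r$ gives $Z_rA_r^{n'_r+1}v=0$. The $r$-th register starts at $0$ and changes by at most $1$ at each step, so
\begin{equation}\label{e:zero}
Z_rA_r^lv=0\qquad\text{for }1\le l\le n_r+1.
\end{equation}
In particular, $Z_rv_\bn$ equals $v_\bn$ if $n_r=0$, and equals $0$ otherwise. If $i\ge1$, the relations for the instruction at $i$ now give the claim for the next configuration. If $i=0$ and $n_1+1<p$, then $XA_1v_\bn=(n_1+1)A_1v_\bn$ is fixed by $T_0$, and hence so is $A_1v_\bn$, since it has order $p$. If $i=0$ and $n_1+1=p$, then $(1-YX)A_1v_\bn=A_1v_\bn$ is fixed by $T_1$. This proves the claim.

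If $p\notin\PP$, then some register $r$ is unbounded, so \eqref{e:zero} holds for all $l\ge1$. Taking $l$ to be the order of $A_r$ as a permutation of $W$, we get $v=Z_rv=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:primes}]
The Steinberg group $\St_n(R)$ has generators $x_{ij}(r)$, for $r\in R$ and distinct $i,j\in\{1,\dots,n\}$, and relations
\begin{gather*}
x_{ij}(r)x_{ij}(s)=x_{ij}(r+s),\qquad [x_{ij}(r),x_{jk}(s)]=x_{ik}(rs)\quad(i\neq k),\\
[x_{ij}(r),x_{kl}(s)]=1\quad(j\ne k,\ i\ne l).
\end{gather*}
Krsti\'c and McCool \cite[Theorem 3]{KM} proved that it is finitely presented if $R$ is a finitely presented ring and $n\ge4$. With $R$ and $e$ as in Lemma \ref{l:ring}, we take $Q=\St_5(R)$ and $a=x_{12}(e)$.

If $W$ is a finite $R$-module, then $Q$ acts on $W^5$ by elementary matrices, and the order of $a$ in this action is the exponent of $eW$. So each $p\in\PP$ divides the order of $a$ in some finite quotient.

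Conversely, let $\phi$ be a homomorphism from $Q$ to a finite group. The sets $I_{ij}=\{r\in R\mid\phi(x_{ij}(r))=1\}$ are additive subgroups of finite index, and the commutator relations give $RI_{12}\subseteq I_{32}\subseteq I_{12}$. So $W=R/I_{12}$ is a finite left $R$-module, and the order of $\phi(a)$ is that of $e+I_{12}\in eW$. Every prime dividing this order lies in $\PP$, by Lemma \ref{l:ring}.
\end{proof}

\section{Closed orbits in free groups}\label{s:orbits}

Our first approximation to the pair $D<G$ of Theorem \ref{t:tech} will be a free subgroup of a product of two small-cancellation groups, which has dimension four. To return to dimension two, we shall let this product act on a free group. Faithful actions are available through mapping class groups (cf.\ \cite{mb:raag}), but we need an action that retains the whole profinite topology and has a closed orbit.

\subsection{Subgroups generated by conjugates}

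Let $V$ be a finitely generated free group and let $V^+=V\ast\<s\>$, where $\<s\>$ is infinite cyclic. The kernel of the retraction $V^+\to V$ that kills $s$ is freely generated by the elements $s_v=vsv^{-1}$ with $v\in V$. For a subset $O\subseteq V$, we define $T_O=\<s_v\mid v\in O\>$.

\begin{lemma}\label{l:conj}
\begin{enumerate}
\item If $O$ is closed in the profinite topology of $V$, then $T_O$ is separable in $V^+$.
\item Let $\theta$ be a homomorphism from $T_O$ to a finite group. If there is a normal subgroup $V_0<V$ of finite index such that $\theta(s_v)$ depends only on $vV_0$, then $\theta$ is visible in $V^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $V_0$ normal of finite index, the image of $T_O$ in the virtually free group $(V/V_0)\ast\<s\>$ is freely generated by the finitely many conjugates of $s$ by elements of $OV_0/V_0$. So (2) follows from Lemma \ref{l:hall}.

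For (1), let $g\in V^+\smallsetminus T_O$. If $g$ has non-trivial image in $V$, then a finite quotient of $V$ separates it from $T_O$. Otherwise, $g$ is a reduced word in distinct letters $s_{v_1},\dots,s_{v_l}$, all of which occur, with $v_1\notin O$ say. Choose $V_0$ so that the $v_i$ are distinct modulo $V_0$ and $v_1\notin OV_0$. In $(V/V_0)\ast\<s\>$, the image of $g$ then lies outside the image of $T_O$, which is separable by Hall's theorem.
\end{proof}

\subsection{Markers}

The characteristic subgroups of finite index in $V$ form a base for its profinite topology at $1$. So any action of a group $B$ on $V$ by automorphisms extends to a continuous action of $\wh B$ on $\wh V$. We write such actions as $b\cdot v$, use bars for closures in profinite completions, and always extend an action on $V$ to $V^+$ by fixing $s$.

\begin{definition}
Let $B$ be residually finite. A \emph{marker} for a subgroup $C<B$ consists of an action of $B$ on a finitely generated free group $V$ and an element $w\in V\smallsetminus\{1\}$ such that:
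\begin{enumerate}
\item[(M1)] the stabiliser of $w$ in $\wh B$ is $\ol C$;
\item[(M2)] $(\wh B\cdot w)\cap V=B\cdot w$; that is, $B\cdot w$ is closed in $V$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:uniform}
Let $w\in V$ be a marker for $C<B$ and let $\phi$ be a homomorphism from $B$ to a finite group. There is a normal subgroup $V_0<V$ of finite index such that, for $b\in B$, the coset $\phi(b)\phi(C)$ depends only on $(b\cdot w)V_0$.
\end{lemma}

\begin{proof}
For each $V_0$, consider the set of pairs $(\xi,\eta)\in\wh B\times\wh B$ for which $\xi\cdot w$ and $\eta\cdot w$ agree modulo $\ol V_0$ but $\hat\phi(\xi)\phi(C)\ne\hat\phi(\eta)\phi(C)$. These sets are compact and directed by reverse inclusion. By (M1) their intersection is empty, so one of them is empty.
\end{proof}

The right-angled Artin group of a finite graph has a generator for each vertex, and its relations say that adjacent generators commute. A \emph{standard} subgroup is one generated by a set of vertices. It is the right-angled Artin group of the subgraph that they span, and killing the other generators retracts the whole group onto it. Right-angled Artin groups are residually finite, and a retract of a residually finite group is separable and inherits its full profinite topology.

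\begin{proposition}\label{p:raag}
Every standard subgroup of a finitely generated right-angled Artin group $A$ has a marker.
\end{proposition}

\begin{proof}
We use induction on the number of vertices. The trivial action on $\Z$ provides a marker for $A$ itself. Every other standard subgroup is an intersection of standard subgroups that omit a single vertex, so two steps suffice.

\smallskip
\noindent\emph{Step 1: omitting one vertex.} Let $B$ be generated by the vertices other than $x$, and let $C<B$ be generated by the neighbours of $x$. Then $A=K\rtimes B$, where $K$ is free with basis $\{bxb^{-1}\mid bC\in B/C\}$. By induction, $C<B$ has a marker $w\in V$. The stabiliser of $w$ in $B$ is $B\cap\ol C=C$, so with $O=B\cdot w$ there is a $B$-equivariant isomorphism
\[
\iota:K\to T_O,\qquad bxb^{-1}\mapsto s_{b\cdot w}.
\]
We let $A$ act on $V^+\ast\<q\>$, using a device familiar from Miller's free-by-free groups \cite{miller}. The subgroup $B$ acts as given on $V^+$ and fixes $q$, while $k\in K$ fixes $V^+$ pointwise and sends $q$ to $q\,\iota(k)$. This is an action because $\iota$ is an equivariant homomorphism. We claim that $q$ is a marker for $B<A$.

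The orbit of $q$ is $qT_O$. It is closed by Lemma \ref{l:conj}(1), since $V^+$ is a retract of $V^+\ast\<q\>$. This gives (M2).

As $\wh A=\ol K\,\ol B$ and $\ol B$ fixes $q$, for (M1) we must show that any $\kappa\in\ol K$ fixing $q$ is trivial. Choose $k_i\in K$ converging to $\kappa$; then $\iota(k_i)\to1$ in the profinite topology of $V^+$. Let $\phi$ be a homomorphism from $A$ to a finite group. The element $\phi(bxb^{-1})$ depends only on $\phi(b)\phi(C)$, so Lemmas \ref{l:uniform} and \ref{l:conj}(2) show that $\phi\circ\iota^{-1}$ is visible in $V^+$. Hence $\phi(k_i)=1$ for large $i$, and $\hat\phi(\kappa)=1$. Since $\phi$ was arbitrary, $\kappa=1$.

\smallskip
\noindent\emph{Step 2: intersections.} Let $w_i\in V_i$ be markers for standard subgroups $B_i<A$, where $i=1,2$, and let $B=B_1\cap B_2$. We claim that $w=w_1w_2\in V_1\ast V_2$ is a marker for $B$. The retractions $V_1\ast V_2\to V_i$ are equivariant and send $w$ to $w_i$. The retraction $\rho:\wh A\to\ol B_1$ maps $\ol B_2$ into $\ol B$.

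Clearly $\ol B$ fixes $w$. If $\xi\in\wh A$ fixes $w$, then $\xi\in\ol B_1\cap\ol B_2$, so $\xi=\rho(\xi)\in\ol B$. If $\xi\cdot w\in V_1\ast V_2$, then $\xi\cdot w_i\in V_i$, so $\xi=g_1\eta_1=g_2\eta_2$ with $g_i\in A$ and $\eta_i\in\ol B_i$. Therefore
\[
\xi=g_1\,\rho(\eta_1)=g_1\,\rho(g_1^{-1}g_2)\,\rho(\eta_2)\in A\ol B,
\]
and $\xi\cdot w\in A\cdot w$.
\end{proof}

A \emph{virtual retract} of a group is a retract of one of its subgroups of finite index.

\begin{proposition}\label{p:marker}
If $J$ has a subgroup $J_0$ of finite index that is a virtual retract of a finitely generated right-angled Artin group $A$, then the trivial subgroup of $J$ has a marker.
\end{proposition}

\begin{proof}
Let $w\in V$ be a marker for $1<A$. Since $J_0$ is a virtual retract, $\wh J_0$ embeds in $\wh A$ and meets $A$ in $J_0$. So $w$ is also a marker for $1<J_0$.

Let $g_1=1,g_2,\dots,g_l$ represent the left cosets of $J_0$ in $J$, and let $V'=V_1\ast\dots\ast V_l$ be a free product of copies of $V=V_1$. Then $J$ acts on $V'$: if $gg_i=g_jh$ with $h\in J_0$, then $g$ maps $V_i$ to $V_j$ by $h$. Write $\xi\in\wh J$ as $g_i\eta$ with $\eta\in\wh J_0$. Then $\xi\cdot w$ is the copy in $\ol V_i$ of the non-trivial element $\eta\cdot w$. If this equals $w$, then $i=1$ and $\eta=1$. If it lies in $V'$, then $\eta\cdot w\in V$, so $\eta\in J_0$ and $\xi\in J$.
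\end{proof}

The groups to which we apply this proposition are supplied by the following theorem. It combines Wise's cubulation of small-cancellation groups \cite{wise}, Agol's theorem that cubulated hyperbolic groups are virtually compact special \cite{agol}, and the canonical retraction of Haglund and Wise \cite{HW}.

\begin{theorem}[\cite{wise,agol,HW}]\label{t:special}
A group with a finite $C'(1/6)$ presentation has a subgroup of finite index that is a virtual retract of a finitely generated right-angled Artin group. In particular, it is residually finite.
\end{theorem}

\section{Proving Theorem \ref{t:tech} with a pair of small-cancellation groups}

Let $p_n$ be the $n$-th prime, and apply Proposition \ref{p:primes} to $\PP=\{p_n\mid n\in\E\}$. We obtain a finitely presented group $Q=\<\mathcal X\mid\mathcal R\>$ and an element $a$, which we may take to lie in $\mathcal X$.

Let $S_n=\SL_2(\FF_{2^k})$ with $k=3(p_n-1)$. Since $k\ge3$, this is a non-abelian simple group with $H_2(S_n,\Z)=0$ \cite[V.25.7]{huppert}, and it is generated by two elements \cite{steinberg}. Its order $2^k(2^{2k}-1)$ increases with $n$ and is divisible by $p_n$, by Fermat's little theorem. Let $L$ be the free group on $\{y_1,y_2,a,b_1,b_2\}$. By a finite search we find an epimorphism
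\[
\lambda_n:L\to S_n
\]
that kills $y_1$ and $y_2$, sends $a$ to an element of order $p_n$, and sends $b_1,b_2$ to a generating pair.

We first embed $L$ in a group where the visibility of $\lambda_n$ detects $\E$. We then obtain separability, and finally lower the dimension.

\subsection{A Rips construction with a free subgroup}

In the construction of Rips \cite{rips}, a finitely generated subgroup is made normal, at the cost of its freeness. We need normality only in finite quotients, and this can be forced by an HNN extension. The trick is the classical one that a subgroup of a finite group cannot be conjugated into a proper subgroup of itself.

\begin{lemma}\label{l:rips}
There is a group $H$ that contains $L$ and has a finite $C'(1/6)$ presentation, such that $\lambda_n$ is visible in $H$ if and only if $n\in\E$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the free group on $\mathcal X\sqcup\{y_1,y_2,b_1,b_2\}$, so $L<\Phi$. Let $E=\<y_1,y_2\>$, and let $E^*<\Phi$ be generated by $E$, by $\mathcal R$, and by the subgroups $x^{-1}Ex$ for $x\in\mathcal X$. Then $E^*$ is free, with a finite basis of reduced words $e_1,\dots,e_l$. For a large integer $N$, put
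\[
w_j=\prod_{i=jN}^{(j+1)N-1}y_1y_2^{\,i},\qquad H=\<\Phi,t\mid t^{-1}e_jt=w_j,\ 1\le j\le l\>.
\]
Once $N$ exceeds the lengths of the $e_j$, each word $y_1y_2^iy_1$ with $i\ge N$ occurs in at most one position in the cyclic relators and their inverses. So pieces have length $O(N)$, while each $w_j$ has length at least $N^2$. For large $N$, the presentation therefore satisfies $C'(1/6)$, and the $w_j$ are Nielsen reduced, so they freely generate a subgroup of $E$. Thus $H$ is an HNN extension of $\Phi$, and it contains $L$.

Suppose that $\lambda_n$ is visible, so that it factors through $\phi|_L$ for some homomorphism $\phi$ from $H$ to a finite group. The group $\phi(E^*)$ is conjugate into its subgroup $\phi(E)$, so the two are equal. Hence $\phi(E)$ contains $\phi(\mathcal R)$ and is normalised by $\phi(\mathcal X)$, and $\phi(\<\mathcal X,E\>)/\phi(E)$ is a finite quotient of $Q$. Let $m$ be the order of $a$ in this quotient. Then $\phi(a^m)\in\phi(E)$, so $\lambda_n(a^m)\in\lambda_n(E)=1$. Thus $p_n$ divides $m$, and $n\in\E$.

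Conversely, if $n\in\E$, there is a finite quotient $Q_0$ of $Q$ in which the image $a_0$ of $a$ has order divisible by $p_n$. Killing $y_1$, $y_2$ and $t$ defines a homomorphism from $H$ to the virtually free group $Q_0\ast\<b_1,b_2\>$. The image of $L$ is $\<a_0\>\ast\<b_1,b_2\>$, and $\lambda_n$ factors through it. So $\lambda_n$ is visible by Lemma \ref{l:hall}.
\end{proof}

\subsection{Making the subgroup separable}

Take a second copy $L'<H'$ of the pair $L<H$. Inside $H\ast H'$, consider the subgroups
\[
J_1=H\ast L',\qquad J_2=L\ast H',\qquad F=L\ast L'.
\]
We regard $F$ as a subgroup of $J=J_1\times J_2$ via $f\mapsto(f,f)$. Let $\mu_n:F\to S_n$ be the epimorphism that restricts to $\lambda_n$ on each of $L$ and $L'$.

\begin{lemma}\label{l:separable}
The subgroup $F$ is separable in $J$, and $\mu_n$ is visible in $J$ if and only if $n\in\E$.
\end{lemma}

\begin{proof}
Normal forms in $H\ast H'$ show that $J_1\cap J_2=F$. So $F$ is the equaliser of the two coordinate maps $J\to H\ast H'$. The target is residually finite by Theorem \ref{t:special}, so this equaliser is closed.

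If $n\in\E$, then $\lambda_n$ factors through the image of $L$ in a finite quotient $H_0$ of $H$. Then $\mu_n$ factors through the image of $F$ under $J\to J_1\to H_0\ast L'$, so it is visible by Lemma \ref{l:hall}.

If $\mu_n$ is visible, there are normal subgroups $U_i<J_i$ of finite index with $(U_1\cap F)\cap(U_2\cap F)\subseteq\ker\mu_n$. By Lemma \ref{l:either} and symmetry, we may assume that $U_1\cap F\subseteq\ker\mu_n$. The subgroup $U_1\cap H$ then shows that $\lambda_n$ is visible in $H$, so $n\in\E$.
\end{proof}

\subsection{Returning to dimension two}

The groups $J_1$ and $J_2$ have finite $C'(1/6)$ presentations, and a direct product of right-angled Artin groups is again one. So Theorem \ref{t:special} and Proposition \ref{p:marker} provide an action of $J$ on a finitely generated free group $V$, with a marker $w$ for the trivial subgroup. In the notation of Section \ref{s:orbits}, we define
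\[
O=F\cdot w,\qquad G=V^+\rtimes F,\qquad D=T_O\rtimes F.
\]
Since $fs_wf^{-1}=s_{f\cdot w}$, the group $F$ permutes the basis of $T_O$ freely and transitively. Hence $D=F\ast\<s_w\>$, which is free of rank $11$. Let $\pi_n:D\to S_n$ be the extension of $\mu_n$ that sends $s_w$ to the non-trivial element $\lambda_n(a)$. This sequence is recursive, and we have already checked item (2) of Theorem \ref{t:tech}.

To prove (1), we first show that $O$ is closed in $V$. Its closure is $(\ol F\cdot w)\cap V$, where $\ol F$ is the closure of $F$ in $\wh J$. If $\xi\in\ol F$ and $\xi\cdot w\in V$, then $\xi\in J$ by (M1) and (M2), so $\xi\in F$ by Lemma \ref{l:separable}. Thus $O$ is closed, and $T_O$ is separable in $V^+$ by Lemma \ref{l:conj}(1). An element of $G\smallsetminus D$ has the form $vf$ with $v\in V^+\smallsetminus T_O$ and $f\in F$. Choose a characteristic subgroup $N<V^+$ of finite index with $v\notin T_ON$. Then $(T_ON)\rtimes F$ has finite index in $G$, contains $D$, and does not contain $vf$.

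To prove (3), it suffices by Lemma \ref{l:separable} to show that $\pi_n$ is visible in $G$ if and only if $\mu_n$ is visible in $J$.

Suppose that $\pi_n$ is visible in $G$. Then some characteristic subgroup $N<V^+$ of finite index satisfies $N\cap D\subseteq\ker\pi_n$. Let $U$ be the kernel of the action of $J$ on $V^+/N$; it is normal and of finite index in $J$. For $f\in U\cap F$ we have $fs_wf^{-1}s_w^{-1}\in N\cap D$. So the normal subgroup $\mu_n(U\cap F)$ of $S_n$ centralises $\pi_n(s_w)\ne1$, and must be trivial. Thus $\mu_n$ is visible in $J$.

Suppose now that $\mu_n$ is visible in $J$. By Lemma \ref{l:uniform}, there is a normal subgroup $V_0<V$ of finite index such that $\mu_n(f)$ depends only on $(f\cdot w)V_0$. The same is then true of
\[
\pi_n(s_{f\cdot w})=\mu_n(f)\,\pi_n(s_w)\,\mu_n(f)^{-1}.
\]
Lemma \ref{l:conj}(2) gives a subgroup $N<V^+$ of finite index with $N\cap T_O\subseteq\ker\pi_n$, and we may take $N$ to be characteristic. The subgroup $N\rtimes\ker\mu_n$ has finite index in $G$, and it meets $D$ in $(N\cap T_O)\rtimes\ker\mu_n$, which $\pi_n$ kills. Thus $\pi_n$ is visible in $G$, and Theorem \ref{t:tech} is proved.
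\qed

\begin{remarks}
(1) The groups $Q$, $H$, $J$, $G$ and $\G$ depend only on $\E$, and are chosen once. So no effective form of Theorem \ref{t:special} or Proposition \ref{p:marker} is needed. The dependence on $n$ is confined to eleven elements of the finite group $S_n$.

(2) Two features of the examples in \cite{BWiso} are not retained. There the ambient groups are products of hyperbolic groups, and the presentations have boundedly many generators and relations; here the latter is ruled out by the growth of $\chi(P_n)$. Our groups contain products of non-abelian free groups, and the argument does not settle the corresponding decision problem for pairs of hyperbolic groups.
\end{remarks}

\begin{thebibliography}{99}

\bibitem{agol} I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves and J.~Manning, Doc. Math. \textbf{18} (2013), 1045--1087.

\bibitem{BMS} H.~Bass, J.~Milnor and J.-P.~Serre, \emph{Solution of the congruence subgroup problem for $\SL_n$ $(n\ge3)$ and ${\rm Sp}_{2n}$ $(n\ge2)$}, Publ. Math. IH\'ES \textbf{33} (1967), 59--137.

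\bibitem{baumslag} G.~Baumslag, \emph{On the residual finiteness of generalised free products of nilpotent groups}, Trans. Amer. Math. Soc. \textbf{106} (1963), 193--209.

\bibitem{BS} A.~Borel and J.-P.~Serre, \emph{Corners and arithmetic groups}, Comment. Math. Helv. \textbf{48} (1973), 436--491.

\bibitem{mb:H2} M.~R.~Bridson, \emph{The Schur multiplier, profinite completions and decidability}, Bull. Lond. Math. Soc. \textbf{42} (2010), 412--416.

\bibitem{mb:raag} M.~R.~Bridson, \emph{On the subgroups of right-angled Artin groups and mapping class groups}, Math. Res. Lett. \textbf{20} (2013), 203--212.

\bibitem{mb:genus} M.~R.~Bridson, \emph{The strong profinite genus of a finitely presented group can be infinite}, J. Eur. Math. Soc. \textbf{18} (2016), 1909--1918.

\bibitem{BG} M.~R.~Bridson and F.~J.~Grunewald, \emph{Grothendieck's problems concerning profinite completions and representations of groups}, Ann. of Math. \textbf{160} (2004), 359--373.

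\bibitem{BWiso} M.~R.~Bridson and H.~Wilton, \emph{The isomorphism problem for profinite completions of finitely presented, residually finite groups}, Groups Geom. Dyn. \textbf{8} (2014), 733--745.

\bibitem{BWtriv} M.~R.~Bridson and H.~Wilton, \emph{The triviality problem for profinite completions}, Invent. Math. \textbf{202} (2015), 839--874.

\bibitem{gurevich} Yu.~Sh.~Gurevich, \emph{The word problem for certain classes of semigroups}, Algebra i Logika \textbf{5} (1966), no.~5, 25--35.

\bibitem{HW} F.~Haglund and D.~T.~Wise, \emph{Special cube complexes}, Geom. Funct. Anal. \textbf{17} (2008), 1551--1620.

\bibitem{hall} M.~Hall, Jr., \emph{Coset representations in free groups}, Trans. Amer. Math. Soc. \textbf{67} (1949), 421--432.

\bibitem{huppert} B.~Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem{KKRS} H.~Kammeyer, S.~Kionke, J.~Raimbault and R.~Sauer, \emph{Profinite invariants of arithmetic groups}, Forum Math. Sigma \textbf{8} (2020), e54.

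\bibitem{KM} S.~Krsti\'c and J.~McCool, \emph{Presenting ${\rm GL}_n(k\<T\>)$}, J. Pure Appl. Algebra \textbf{141} (1999), 175--183.

\bibitem{miller} C.~F.~Miller III, \emph{On group-theoretic decision problems and their classification}, Ann. of Math. Studies \textbf{68}, Princeton University Press, 1971.

\bibitem{minsky} M.~L.~Minsky, \emph{Computation: finite and infinite machines}, Prentice-Hall, 1967.

\bibitem{piwek} P.~Piwek, \emph{Lack of profinite rigidity among extensions with free quotient}, arXiv:2311.18079.

\bibitem{PT} V.~P.~Platonov and O.~I.~Tavgen, \emph{Grothendieck's problem on profinite completions and representations of groups}, K-Theory \textbf{4} (1990), 89--101.

\bibitem{rips} E.~Rips, \emph{Subgroups of small cancellation groups}, Bull. London Math. Soc. \textbf{14} (1982), 45--47.

\bibitem{SW} P.~Scott and T.~Wall, \emph{Topological methods in group theory}, in Homological group theory, London Math. Soc. Lecture Note Ser. \textbf{36}, Cambridge University Press, 1979, 137--203.

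\bibitem{slobo} A.~M.~Slobodskoi, \emph{Undecidability of the universal theory of finite groups}, Algebra i Logika \textbf{20} (1981), 207--230.

\bibitem{steinberg} R.~Steinberg, \emph{Generators for simple groups}, Canad. J. Math. \textbf{14} (1962), 277--283.

\bibitem{wise} D.~T.~Wise, \emph{Cubulating small cancellation groups}, Geom. Funct. Anal. \textbf{14} (2004), 150--214.

\end{thebibliography}

\end{document}
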